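\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On Lie Algebras of Maximal Dimension\\ Generated by Five or More Extremal Elements}
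\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field of characteristic not $2$, the Lie algebras of maximal dimension generated by $n$ extremal elements are parametrized by an affine variety $X$. Roozemond proved by a large computer calculation that $X$ is a single point for $n=5$, and asked whether the same is true for larger $n$.

We give a short proof by hand, valid for all $n\geq 5$ and for all such fields at once. If two generators generate $\mathfrak{sl}_2$, then after a degeneration certain long monomials vanish. Triality shows that one of these monomials is nonzero in the universal sandwich algebra.
\end{abstract}

\section{Introduction}

All Lie algebras in this paper are defined over a field $K$ in which $2\neq 0$. An element $x\neq 0$ of a Lie algebra $L$ is \emph{extremal} if there is a linear form $f_x$ on $L$ with $[x,[x,u]]=f_x(u)x$ for every $u\in L$. It is a \emph{sandwich} if moreover $f_x=0$.

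By a theorem of Zel'manov and Kostrikin \cite{ZK90}, finitely many sandwiches generate a finite-dimensional nilpotent Lie algebra. Cohen, Steinbach, Ushirobira, and Wales \cite{CSUW01} deduced that the universal Lie algebra on $n$ sandwiches has the largest dimension among all Lie algebras generated by $n$ extremal elements. They found this dimension to be $3$, $8$, $28$, and $537$ for $n=2,3,4,5$. Draisma and in 't panhuis \cite{DP08} showed that the Lie algebras attaining the bound are parametrized by an affine variety $X$, also when commutation relations are prescribed by a graph.

For $n=2,3,4$ the simple Lie algebras of types $\mathrm A_1$, $\mathrm A_2$, $\mathrm D_4$ attain the bound. Roozemond \cite{Roo11} discovered that for $n=5$ only the sandwich algebra does. His proof, the only earlier one we know of, computes a multiplication table over a polynomial ring in {\sc Magma}. It takes over ten hours and treats exceptional primes by separate runs. He reports that $n=6$ is out of reach of the method. Here we prove his theorem without computing a basis, a dimension, or a multiplication table, and the same argument covers every $n\geq5$.

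Several of our tools are borrowed. Filtering by length and moving generators by exponentials come from \cite[Sections 4 and 5]{CSUW01} and \cite[Section 2]{DP08}. The degeneration studied in Section \ref{sec_vanish} appears for three generators in \cite[Section 5]{CSUW01}, and the triple product we use there is a degenerate form of Faulkner's ternary algebras \cite{Fau71}. The Lie algebra built in Section \ref{sec_long} is modelled on the triality construction of $\mathrm E_8$; see \cite{BS03}.

\section{Preliminaries and main results}\label{sec_prelim}

Our notation is that of \cite{DP08,Roo11}, specialized to the complete graph on $n$ vertices. Let $\mcF$ be the free Lie algebra over $K$ on letters $\xi_1,\ldots,\xi_n$. It is spanned by the \emph{monomials} $[\xi_{i_1},[\xi_{i_2},\ldots,[\xi_{i_{l-1}},\xi_{i_l}]]]$; we call $l$ the \emph{length}. For $f=(f_1,\ldots,f_n)\in(\mcF^*)^n$, let $\mcL(f)$ be the quotient of $\mcF$ by the ideal generated by all
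\[
[\xi_i,[\xi_i,u]]-f_i(u)\xi_i \qquad (1\leq i\leq n,\ u\in\mcF).
\]
We write $\mcS_n=\mcL(0)$ for the \emph{sandwich algebra}. It is graded by length, and it is finite-dimensional and nilpotent by \cite{ZK90}; see also \cite[Lemma 4.2]{CSUW01}. Put
\[
X=\{f\in(\mcF^*)^n\mid \dim\mcL(f)=\dim\mcS_n\}.
\]

\begin{example}\label{ex_two}
Let $x,y$ be extremal. The Jacobi identity gives $[x,[y,[y,x]]]=[y,[x,[y,x]]]$, that is, $f_y(x)[x,y]=f_x(y)[x,y]$. So if $f_x(y)\neq0$, we can rescale $y$ to obtain
\begin{equation}\label{eq_sl2}
[x,[x,y]]=-2x,\qquad [y,[y,x]]=-2y.
\end{equation}
Then $x$, $y$, $h=[x,y]$ is a standard basis of a copy of $\mathfrak{sl}_2$.
\end{example}

\begin{theorem}\label{thm_main}
Let $K$ be a field of characteristic not $2$ and let $n\geq5$. Then $X=\{0\}$.
\end{theorem}

The case $n=5$ is the main theorem of \cite{Roo11}, and the case $n>5$ answers the first question in the conclusion of that paper. Every Lie algebra generated by $n$ extremal elements is a quotient of some $\mcL(f)$, and $\dim\mcL(f)\leq\dim\mcS_n$ by Lemma \ref{lem_gr} below. This gives the following consequence.

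\begin{corollary}\label{cor_main}
Let $n\geq5$. A Lie algebra of maximal dimension among those generated by $n$ extremal elements is isomorphic to $\mcS_n$. In particular, it is nilpotent.
\end{corollary}

The theorem results from the conflict between two independent statements.

\begin{proposition}\label{prop_vanish}
Let $L=\fs\oplus N$ be a graded Lie algebra, with $N=\bigoplus_{k\geq1}N_k$ and with degree $0$ part $\fs\cong\mathfrak{sl}_2$ generated by $x,y$ satisfying \eqref{eq_sl2}. Suppose that $L$ is generated by $x$, $y$, and three elements $z_1,z_2,z_3\in N_1$, and that
\[
\ad_x^2N=\ad_y^2N=0,\qquad \ad_{z_i}^2L=0\quad(i=1,2,3).
\]
Then $[y,N_k]=0$ for all $k\geq9$.
\end{proposition}

\begin{proposition}\label{prop_long}
Let $K$ be algebraically closed. There is a monomial that is nonzero in $\mcS_5$ and contains each of $\xi_1,\xi_2,\xi_3,\xi_4$ at least three times.
\end{proposition}

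\subsection*{The remainder of this paper}
Section \ref{sec_props} contains two elementary lemmas on extremal generators. We prove Proposition \ref{prop_vanish} in Section \ref{sec_vanish} and Proposition \ref{prop_long} in Section \ref{sec_long}. In Section \ref{sec_conclusion} we combine them to prove Theorem \ref{thm_main}.

\section{Two properties of extremal generators}\label{sec_props}

The first lemma is essentially \cite[Lemma 4.3]{CSUW01}.

\begin{lemma}\label{lem_gr}
Let $L$ be generated by $x_1,\ldots,x_n$, where $[x_i,[x_i,L]]\subseteq Kx_i$ for all $i$. Then $\dim L\leq\dim\mcS_n$. Let $w$ be a monomial, and let $w(x)\in L$ be its value under $\xi_i\mapsto x_i$.
\begin{enumerate}
\item If $w=0$ in $\mcS_n$, then $w(x)$ is a linear combination of values of shorter monomials.
\item If $w\neq0$ in $\mcS_n$ and $w(x)=0$, then $\dim L<\dim\mcS_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
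Filter $L$ by length. The images of the $x_i$ generate the associated graded algebra $\gr L$, and their adjoint maps have square zero. So there is a surjection $\mcS_n\to\gr L$. A monomial $w$ lies in its kernel exactly when $w(x)$ is a combination of values of shorter monomials.
\end{proof}

For extremal $x$ and $s\in K$, the map $\exp(x,s)=1+s\ad_x+\frac12s^2\ad_x^2$ is an automorphism, also in characteristic $3$ \cite[Section 2]{CSUW01}.

\begin{lemma}\label{lem_pair}
Let $K$ be infinite, and let $L$ be generated by extremal elements $x_1,\ldots,x_n$, not all of them sandwiches. Then $L$ is generated by $n$ extremal elements, two of which satisfy \eqref{eq_sl2}.
\end{lemma}

\begin{proof}
Say $f_{x_1}\neq0$. Let $H$ be the group generated by all $\exp(x_i,s)$, and let $I$ be the span of the $H$-orbits of $x_2,\ldots,x_n$. Since $2\ad_{x_i}=\exp(x_i,1)-\exp(x_i,-1)$, the subspace $I$ is an ideal, so $L=Kx_1+I$. As $f_{x_1}(x_1)=0$, there are $g\in H$ and $j\geq2$ with $f_{x_1}(gx_j)\neq0$.

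Write $g$ as a product of exponentials and multiply all their parameters by $s$. This gives automorphisms $g_s$ depending polynomially on $s$, with $g_0=1$ and $g_1=g$. For all but finitely many $s$ we have $f_{x_1}(g_sx_j)\neq0$. Also, a set of monomials whose values form a basis of $L$ keeps this property when $x_j$ is replaced by $g_sx_j$, for all but finitely many $s$. Make this replacement and apply Example \ref{ex_two}.
\end{proof}

\section{Vanishing in high degree}\label{sec_vanish}

Throughout this section $L$ is as in Proposition \ref{prop_vanish}. Juxtaposition denotes the adjoint action, so $u_1u_2\cdots u_kv=[u_1,[u_2,\ldots,[u_k,v]]]$.

\subsection{A triple product}

On $N$ we have $x^2=y^2=0$, so \eqref{eq_sl2} becomes $xyx=x$ and $yxy=y$. Hence $xy$ and $yx$ are orthogonal idempotent operators on $N$, and
\[
N=M\oplus D\oplus yM,
\]
where $M=xN$ and $D$ is the centralizer of $\fs$ in $N$. The element $h=[x,y]$ acts on these summands as $1,0,-1$, and $y:M\to yM$ is bijective with inverse $x$. From $2[xu,xv]=x^2[u,v]=0$ for $u,v\in N$ we see that $M$ is abelian, and likewise $yM$ is. Thus giving $Kx$, $M$, $Kh+D$, $yM$, $Ky$ the \emph{weights} $2,1,0,-1,-2$ defines a second grading of $L$. Since $yN_k=y(M\cap N_k)$, we must show that $M$ lives in degrees at most $8$.

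For $m,m',m''\in M$ put
\[
\{m,m'\}=[m,ym']\in D,\qquad \{m,m',m''\}=\{m,m'\}m''\in M.
\]
The first product is symmetric because $y[m,m']=0$. The second is also symmetric in $m$ and $m''$, because these commute, so it is totally symmetric. The elements of $D$ act as derivations of both products.

Write $z_i=p_i+a_i+yq_i$ with $p_i,q_i\in M$ and $a_i\in D$, and put $W_i=Kp_i+Kq_i$. All these elements have degree $1$.

\begin{lemma}\label{lem_rel}
The following hold for each $i$, for $d\in D$, and for $m,m'\in M$.
\begin{enumerate}
\item $a_i^2M=0$, $\;a_iW_i=0$, and $a_idW_i=0$.
\item $\{W_i,W_i\}=0$ and $\{W_i,a_iM\}=0$.
\item $\{p_i,dq_i\}=\frac12[a_i,[a_i,d]]$, and this element of $D$ acts on $M$ as $-a_ida_i$.
\item $\{a_im,a_im'\}=\frac12[a_i,[a_i,\{m,m'\}]]$.
\item $\{W_i,DW_i,M\}$ and $\{a_iM,a_iM,M\}$ are contained in $a_iM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Drop the index and put $\bar q=yq$. The three terms of
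\[
0=[z,[z,h]]=[p,a]+2[p,\bar q]+[a,\bar q]
\]
have different weights, so $p,a,\bar q$ commute. In particular $aW=0$ and $\{p,q\}=0$. Splitting $\ad_z^2=0$ by weight now gives the following identities of operators on $L$:
\[
p^2=\bar q^{\,2}=0,\qquad pa=0,\qquad \bar qa=0,\qquad a^2=-2p\bar q.
\]
From $p^2y=\bar q^{\,2}x=0$ we get $\{p,p\}=\{q,q\}=0$. Applying $pa$ to $d$ and to $ym$ gives $adp=0$ and $\{p,am\}=0$. Applying $\bar qa$ to $d$ and to $m$ gives $adq=0$ and $\{q,am\}=0$. Applying the last identity to $m$ and to $d$ gives $a^2m=0$ and $[a,[a,d]]=2\{p,dq\}$. This proves (i)--(iii), and (iv) follows from $a^2M=0$.

Finally, letting $d$ act on $\{W,W\}=0$ gives $\{p,dp\}=\{q,dq\}=0$ and $\{q,dp\}=-\{p,dq\}$. So (v) follows from (iii) and (iv).
\end{proof}

From now on we also write $a,b,c$ for $a_1,a_2,a_3$, and $\alpha,\beta,\gamma$ denote arbitrary elements of $W_1,W_2,W_3$. The hypotheses are symmetric in the indices $1,2,3$, so all statements may be permuted.

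\subsection{Words in $a,b,c$}

Let $\mcA\subseteq\End(M)$ be the unital associative algebra generated by $a,b,c$, and let $\mcB$ be the unital subalgebra generated by $b,c$.

\begin{lemma}\label{lem_words}
The algebra $\mcB$ is spanned by products of at most four factors $b,c$, and
\[
\mcA W_1=\mcB W_1+\mcB\,abc\,W_1.
\]
\end{lemma}

\begin{proof}
Write $p,q$ for $p_2,q_2$, and put $\theta(d)=\{p,dq\}$, which acts on $M$ as $-bdb$. By Lemma \ref{lem_rel}(ii),(iv) we have $[c,\theta(c)]=\{cp,cq\}=0$. So on $M$
\begin{equation}\label{eq_bcbc}
bcbc=cbcb.
\end{equation}
As $b^2=c^2=0$, it follows that $\mcB=\mcB'+Kbcbc$, where $\mcB'$ is the span of $1$, $b$, $c$, $bc$, $cb$, $bcb$, $cbc$.

Next, $[a,\theta(c)]-\theta([a,c])=\{ap,cq\}+\{p,caq\}$. The bracket of $c$ with this element is
\[
\{cap,cq\}+\{cp,caq\}=\tfrac12[c,[c,[a,\{p,q\}]]]=0.
\]
So $c$ commutes with $abcb-bcba-bacb+bcab$ on $M$, which says that
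\begin{equation}\label{eq_abcbc}
abcbc=cabcb-cbcba-cbacb+cbcab+bcbac+bacbc-bcabc.
\end{equation}
Hence $a\mcB\subseteq\mcB a\mcB'$. Put $m=abc\alpha$. It now suffices to show that $a\mcB'\alpha\subseteq Km$ and $a\mcB'm=0$.

By Lemma \ref{lem_rel}(iii), the operators $bcb$, $cbc$, and $c(bab)c$ are induced by elements of $D$, and so are $b$, $c$, and $[b,c]$. Since $a\alpha=0$ and $aD\alpha=0$, we get $m=acb\alpha$ and $a\mcB'\alpha\subseteq Km$. Applying \eqref{eq_abcbc} to $\alpha$ gives $cbm=-abcbc\alpha-bcm$. Using $abab=baba$, which is \eqref{eq_bcbc} for $a$ and $b$, we find
\begin{align*}
am&=0, & a(cb)m&=a\,(cbabc)\,\alpha=0,\\
abm&=bab\,ac\alpha=0, & a(bcb)m&=-abab\,cbc\alpha=-bab\,a(cbc)\alpha=0.
\end{align*}
The other three cases follow by interchanging $b$ and $c$.
\end{proof}

\subsection{A spanning set for $M$}

Put $W=W_1+W_2+W_3$ and
\[
G=\{W_1,W_2,W_3\}+\{W_1,W_2,cbaW_3\}.
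\]

\begin{lemma}\label{lem_G}
The space $G$ does not depend on the order of the indices $1,2,3$. Moreover, $G\subseteq DW_i$ and $a_iG=0$ for each $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_rel}(ii) we have $\{\alpha,\beta,ba\gamma\}=0$ and $\{\alpha,c\beta,a\gamma\}=0$. Apply $c$ to the first equation and $b$ to the second. As $\{c\alpha,\beta,ba\gamma\}=0$ and $bc\beta=0$, we obtain
\[
\{\alpha,\beta,cba\gamma\}=-\{\alpha,c\beta,ba\gamma\}=\{b\alpha,c\beta,a\gamma\}.
\]
The right-hand side is invariant under cyclic permutation of the indices. The left-hand side is invariant under interchanging $1$ and $2$, because $cba\gamma=cab\gamma$. So $G$ is symmetric. Clearly $G\subseteq DW_1$, and the rest follows by symmetry and Lemma \ref{lem_rel}(i).
\end{proof}

\begin{lemma}\label{lem_span}
We have $M=\mcA W+G$.
\end{lemma}

\begin{proof}
Put $M'=\mcA W+G$, a graded $\mcA$-submodule of $M$. Put $J=aM+bM+cM$, and let $\fa\subseteq D$ be the Lie algebra generated by $a,b,c$.

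The $\fs$-submodule $Z=W+Ka+Kb+Kc+yW$ contains the $z_i$. So it generates $N$, and $N=Z+[Z,N]$. In weight $0$ this gives $D=\fa+\{M,M\}$ by induction on the degree, because $\{M,M\}$ is an ideal of $D$. In weight $1$ it gives $M=W+J+DW$. Hence
\[
M=W+J+\{W,M,M\}.
\]
By induction on the degree and by symmetry, it is therefore enough to prove that
\begin{equation}\label{eq_goal}
\{W_1,M',M'\}\subseteq J+G.
\end{equation}

Write $\equiv$ for congruence modulo $J$, and put $Q_i=W_i+a_iM$. By Lemmas \ref{lem_rel} and \ref{lem_G} we have three rules:
\begin{itemize}
\item[(a)] $\{Q_i,Q_i,M\}\equiv0$;
\item[(b)] $\{W_i,DW_i,M\}\equiv0$, and in particular $\{W_i,G,M\}\equiv0$;
\item[(c)] $\{dm,m',m''\}+\{m,dm',m''\}+\{m,m',dm''\}\equiv0$ for $d\in\fa$.
\end{itemize}
Call $a_{i_1}\cdots a_{i_l}\omega$, with $\omega\in W_j$, a \emph{word} of length $l$ on $W_j$. Every word lies in some $Q_i$, and $M'$ is spanned by $G$ and the words. We claim that for $j=1,2,3$
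\begin{equation}\label{eq_claim}
\{W_1,\mcA W_j,M'\}\subseteq J+\{W_1,W_j,M'\}.
\end{equation}
Consider $\{\alpha,m,u\}$, where $m$ is a word of length $l$ on $W_j$ and $u\in M'$. We use induction on $l$, the case $l=0$ being trivial. If $m$ starts with $a$, rule (a) applies. So, up to interchanging the indices $2$ and $3$, we have $m=bm'$ for a shorter word $m'$. By (a) and (b) we may assume $u\in M'\cap Q_3$. There are four cases.
\begin{itemize}
\item If $m'\in Q_2$, then $m=0$.
\item If $m'\in W_1$, then $\{\alpha,m,u\}\equiv0$ by (b).
\item If $m'\in Q_3$, then $\{b\alpha,m',u\}\equiv0$ by (a), so $\{\alpha,m,u\}\equiv-\{\alpha,m',bu\}$ by (c).
\item If $m'=am''$ for a shorter word $m''$, put $d=[b,a]$. Then $d\alpha=0$ and $m-dm''\in aM$. So $\{\alpha,m,u\}\equiv\{\alpha,dm'',u\}\equiv-\{\alpha,m'',du\}$ by (a) and (c).
\end{itemize}
In the last two cases the induction hypothesis applies, and \eqref{eq_claim} follows.

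For $j=1$, \eqref{eq_claim} says that $\{W_1,\mcA W_1,M'\}\equiv0$. In view of (b), \eqref{eq_claim}, and symmetry, it remains for \eqref{eq_goal} to treat $\{\alpha,\beta,u\}$ with $u\in\mcA W$. If $u\in\mcA W_1+\mcA W_2$, this lies in $J$ by the case $j=1$ and its analogue for $W_2$. By Lemma \ref{lem_words},
\[
\mcA W_3\subseteq W_3+cbaW_3+aM+bM.
\]
The first two summands contribute to $G$, and the last two contribute $0$ by Lemma \ref{lem_rel}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_vanish}]
By Lemma \ref{lem_words}, $\mcA W$ lives in degrees at most $8$, and $G$ lives in degrees $3$ and $6$. So $M\cap N_k=0$ for $k\geq9$, by Lemma \ref{lem_span}.
\end{proof}

\section{A long monomial}\label{sec_long}

In this section $K$ is algebraically closed. We evaluate monomials on four root elements of $\mathfrak{so}_8$ and one sandwich. Triality forces the resulting polynomial to vanish on three different hypersurfaces, and this accounts for the three occurrences of each letter.

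\subsection{Triality}

We recall the classical facts that we need; see \cite[Chapter IV]{Che54} or \cite[\S35 and \S45]{KMRT98}. Let $V_1,V_2,V_3$ be three copies of the octonions, with the symmetric form $(u,v)=\operatorname{Re}(u\bar v)$. Let $t$ be the trilinear form $\operatorname{Re}((v_1v_2)v_3)$, which we also regard as an element of $V_1\otimes V_2\otimes V_3$. We identify $\bigwedge^2V_i$ with $\mathfrak{so}(V_i)$ by $(u\wedge v)(v')=(v,v')u-(u,v')v$. Below, $\{i,j,k\}=\{1,2,3\}$ in any order.

\begin{itemize}
\item[(T1)] Contraction with $t$ lets $v\in V_i$ act on $V_j\oplus V_k$ as a self-adjoint operator interchanging the summands. These operators satisfy $uv+vu=2(u,v)$.
\item[(T2)] Let $\fg$ be the Lie algebra of elements of $\mathfrak{so}(V_1)\times\mathfrak{so}(V_2)\times\mathfrak{so}(V_3)$ that annihilate $t$. Each projection $\fg\to\mathfrak{so}(V_i)$ is an isomorphism. The element projecting to $u\wedge v$ acts on $V_j\oplus V_k$ as $\frac14(uv-vu)$.
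\item[(T3)] Take a basis $e_{\pm1},\ldots,e_{\pm4}$ of $V_1$ with $(e_l,e_{l'})=\delta_{l,-l'}$, and the Cartan subalgebra spanned by the $h_l=e_l\wedge e_{-l}$. The vector $e_{\pm l}$ has weight $\pm\eps_l$. For a suitable numbering, the weights of $V_2$ and $V_3$ are the $\frac12(\pm\eps_1\pm\eps_2\pm\eps_3\pm\eps_4)$ with an even and an odd number of minus signs, respectively. A root vector for a root $\rho$ maps the weight line $\mu$ onto the weight line $\mu+\rho$ if $\langle\mu,\rho\rangle=-1$, and kills it otherwise.
\item[(T4)] Let $\mcO\subseteq\fg$ be the set of nonzero $u\wedge v$, where $u,v\in V_1$ span a totally isotropic plane. This is a single $\mathrm{SO}(V_1)$-orbit, and it contains the root vectors. Its elements are extremal in $\fg$ and act on each $V_k$ with rank $2$ and square zero.
\end{itemize}

Let $\fm=\End(V_1)\times\End(V_2)\times\End(V_3)$. This is an associative algebra containing $\fg$, and we make it a $\fg$-module by left multiplication. For $r_1,r_2,r_3\in\fm$ put
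\[
\tau(r_1,r_2,r_3)=\bigl(t,\,(r_1|_{V_1}\otimes r_2|_{V_2}\otimes r_3|_{V_3})\,t\bigr),\qquad
\Phi(r_1,r_2,r_3)=\sum_{\varsigma\in\mathrm{Sym}_3}\operatorname{sgn}(\varsigma)\,\tau(r_{\varsigma1},r_{\varsigma2},r_{\varsigma3}).
\]
Both forms are $\fg$-invariant, since $\fg$ is skew and annihilates $t$. Expanding $t$ in dual bases gives
\begin{equation}\label{eq_trace}
\tau(r_1,r_2,r_3)=\sum_{l=\pm1,\ldots,\pm4}\tr_{V_3}\bigl((r_1e_l)\,r_2\,e_{-l}\,r_3^{\mathsf T}\bigr),
\end{equation}
where vectors act as in (T1) and $\mathsf T$ denotes the adjoint.

\begin{lemma}\label{lem_phi}
We have $\Phi(1,g,r)=0$ for all $g\in\fg$ and $r\in\fm$.
\end{lemma}

\begin{proof}
For $g=u\wedge v\in\bigwedge^2V_1$ we have $\sum_l(ge_l)e_{-l}=uv-vu$, which acts on $V_3$ as $4g$. So \eqref{eq_trace} gives $\tau(g,1,r)=4\tr_{V_3}(gr^{\mathsf T})$ for all $g\in\fg$. Since (T1) and (T2) are symmetric in the three spaces, $\tau(1,g,r)$ has the same value. Thus the two terms of $\Phi(1,g,r)$ with $r$ in the third place cancel, and so do the other two pairs.
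\end{proof}

\subsection{Evaluating monomials}

Make $\fm\oplus\fm^*$ a Lie algebra by declaring $\fm^*$ central and setting $[r,r']=\Phi(r,r',\cdot)\in\fm^*$ for $r,r'\in\fm$. As $\Phi$ is invariant, $\fg$ acts by derivations, and we can form
\[
E=\fg\ltimes(\fm\oplus\fm^*).
\]
The element $1\in\fm$ is a sandwich of $E$: the map $\ad_1^2$ kills $\fm\oplus\fm^*$ trivially, and it kills $\fg$ by Lemma \ref{lem_phi}. The elements of $\mcO$ are extremal in $E$, since they act with square zero on $\fm$ and $\fm^*$.

Let $\lambda\in E^*$ be zero on $\fg\oplus\fm$ and evaluation at $1$ on $\fm^*$. For a monomial $w$ in five letters, define a polynomial function on $\fg^4$ by
\[
P_w(x)=\lambda\bigl(w(x_1,x_2,x_3,x_4,1)\bigr),\qquad x=(x_1,x_2,x_3,x_4).
\]
It is homogeneous in $x_i$, of degree the number of occurrences of $\xi_i$ in $w$. Let $U_x\subseteq\fm$ be the unital associative algebra generated by $x_1,\ldots,x_4$. The Lie subalgebra of $E$ generated by the $x_i$ and $1$ is graded, with component $U_x$ in $\fm$ and component $[U_x,U_x]$ in $\fm^*$. Hence
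\begin{equation}\label{eq_crit}
P_w(x)\neq0\text{ for some }w\quad\Longleftrightarrow\quad\Phi(1,U_x,U_x)\neq0.
\end{equation}
For $k=1,2,3$ we view the $x_i$ as elements of $\bigwedge^2V_k$ and put
\[
\Delta_k(x)=x_1\wedge x_2\wedge x_3\wedge x_4\in{\textstyle\bigwedge^8}V_k\cong K.
\]

\begin{lemma}\label{lem_zero}
If $x\in\mcO^4$ and $\Delta_k(x)=0$ for some $k$, then $P_w(x)=0$ for every $w$.
\end{lemma}

\begin{proof}
We take $k=1$; the argument is the same for each $k$. By (T4) we have $x_i=u_i\wedge v_i$, and the eight vectors $u_i,v_i\in V_1$ are linearly dependent. So some $e\neq0$ is orthogonal to all of them, and $x\in(\bigwedge^2e^\perp)^4$. The pairs $(e,x)$ with this last property form a vector bundle over $V_1\setminus\{0\}$, in which those with $(e,e)\neq0$ are dense. It therefore suffices to show that $P_w$ vanishes on $(\bigwedge^2e^\perp)^4$ when $(e,e)=1$.

Let $\sigma$ act on $V_1$ by $v\mapsto2(v,e)e-v$ and on $V_2\oplus V_3$ as $e$. By (T1), $\sigma$ is an isometry and $\sigma v$ acts as $eve$. Hence
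\[
t(\sigma v_1,\sigma v_3,\sigma v_2)=t(v_1,v_2,v_3)\qquad(v_i\in V_i).
\]
It follows that $\tau(r_1,r_2,r_3)=\tau(r_1,r_3,r_2)$ whenever the $r_i$ commute with $\sigma$, so $\Phi$ vanishes on such triples. By (T1) and (T2), all of $\bigwedge^2e^\perp$ commutes with $\sigma$. So $\Phi$ vanishes on $U_x$, and \eqref{eq_crit} applies.
\end{proof}

\subsection{A line of quadruples}

Let $y_2,y_3,y_4$ be root vectors for $\eps_1-\eps_2$, $\eps_2-\eps_3$, $\eps_3-\eps_1$, and put
\[
y_1(s,s')=(e_1+e_{-2}+e_4)\wedge\bigl(s(e_{-1}-e_2)+s'(e_{-1}-e_{-4})\bigr).
\]
The three vectors in brackets span a totally isotropic space, so $y_1(s,s')\in\mcO$ for $(s,s')\neq(0,0)$. Write $y(s,s')=(y_1(s,s'),y_2,y_3,y_4)$.

\begin{lemma}\label{lem_line}
The three linear forms $\Delta_k(y(s,s'))$ in $s,s'$ are pairwise linearly independent. Moreover, $P_w(y(s,s'))\neq0$ for some $w$ and some $s,s'$.
\end{lemma}

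\begin{proof}
The weights of $V_k$ orthogonal to the three chosen roots are $\pm\chi_k$, where
\[
\chi_1=\eps_4,\qquad\chi_2=\tfrac12(\eps_1+\eps_2+\eps_3+\eps_4),\qquad\chi_3=\tfrac12(\eps_1+\eps_2+\eps_3-\eps_4).
\]
Let $H_k$ be the plane spanned by their weight vectors, and let $Y_k$ be the span of the other six weight lines. Each of those six weights has inner products $1,-1,0$, in some order, with the three roots. So by (T3), $y_2+y_3+y_4$ kills $H_k$ and permutes the six lines in $Y_k$. This has two consequences. First, the images of $y_2,y_3,y_4$ in $V_k$ span $Y_k$, so $y_2\wedge y_3\wedge y_4$ spans $\bigwedge^6Y_k$. Second, the projection $\pi\in\fm$ onto $\bigoplus H_k$ along $\bigoplus Y_k$ is a polynomial in $y_2+y_3+y_4$.

The Cartan component of $y_1=y_1(s,s')$ is $s(h_1+h_2)+s'(h_1-h_4)$. On it, $\chi_1,\chi_2,\chi_3$ take the values
\[
-s',\qquad s,\qquad s+s'.
\]
Up to nonzero constants, these are the components of $y_1$ in the lines $\bigwedge^2H_k$, and hence they are the $\Delta_k(y(s,s'))$. This proves the first assertion.

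Since $2\chi_k$ is not a root, $\pi y_1\pi$ is diagonal, with eigenvalues $\mp s'$, $\pm s$, $\pm(s+s')$ on $\bigoplus H_k$ and $0$ elsewhere. Choose $s,s'$ so that these seven numbers are distinct. Then the projections $\pi_\mu$ onto the weight lines $\mu=\pm\chi_k$ lie in $U_{y(s,s')}$. By \eqref{eq_trace},
\[
\Phi(1,\pi_{\chi_2},\pi_{-\chi_3})=\tau(1,\pi_{\chi_2},\pi_{-\chi_3})=\sum_l\tr_{V_3}(e_l\,\pi_{\chi_2}\,e_{-l}\,\pi_{\chi_3})=2.
\]
Indeed, only $l=-4$ contributes, because $\chi_2-\chi_3=\eps_4$. And $e_{-4}e_4=2-e_4e_{-4}$ acts as $2$ on the weight line $\chi_3$, because $\chi_3-\eps_4$ is not a weight. Now apply \eqref{eq_crit}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_long}]
By Lemma \ref{lem_line} there is a monomial $w$ such that $P_w$ does not vanish identically on $\mcO^4$. Take one of minimal length. By Lemma \ref{lem_gr}(i), applied to the subalgebra of $E$ generated by $x_1,\ldots,x_4,1$ for a point $x\in\mcO^4$ with $P_w(x)\neq0$, this $w$ is nonzero in $\mcS_5$.

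For $g=(g_1,\ldots,g_4)$ in the irreducible variety $\mathrm{SO}(V_1)^4$, put
\[
y^g(s,s')=(g_1y_1(s,s'),\,g_2y_2,\,g_3y_3,\,g_4y_4).
\]
Consider two open conditions on $g$. The first is that the three linear forms $\Delta_k(y^g(s,s'))$ be pairwise independent; it holds for $g=1$ by Lemma \ref{lem_line}. The second is that $P_w(y^g(1,0))\neq0$; it holds for some $g$ because $\mcO$ is a single orbit. Choose $g$ satisfying both. Then $P_w(y^g(s,s'))$ is a nonzero binary form, and by Lemma \ref{lem_zero} it has three distinct zeros on the projective line. Its degree is the number of occurrences of $\xi_1$ in $w$, which is therefore at least $3$.

The $\Delta_k$ are symmetric in their four arguments. So the same reasoning, with $y_1(s,s')$ in another position, applies to $\xi_2$, $\xi_3$, and $\xi_4$.
\end{proof}

\section{Conclusion}\label{sec_conclusion}

\begin{proof}[Proof of Theorem \ref{thm_main}]
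Clearly $0\in X$. Suppose that $0\neq f\in X$, and put $L=\mcL(f)$. By Lemma \ref{lem_gr}(ii) the images of the $\xi_i$ in $L$ are nonzero. So they are extremal, and not all of them are sandwiches. Extending scalars changes neither this fact nor the dimensions of $L$ and $\mcS_n$, so we may take $K$ algebraically closed. By Lemma \ref{lem_pair}, $L$ has extremal generators $x,y,z_1,\ldots,z_{n-2}$ with $x,y$ satisfying \eqref{eq_sl2}.

Let $F_k\subseteq L$ be the span of the monomials in these generators in which the $z_i$ occur at most $k$ times in total. The associated graded algebra is
\[
L'=\fs\oplus N_1\oplus N_2\oplus\cdots,\qquad \fs=F_0\cong\mathfrak{sl}_2,\quad N_k=F_k/F_{k-1}.
\]
It has the same dimension as $L$, and it is generated by $x$, $y$, and the images of the $z_i$ in $N_1$, which we again call $z_i$. In $L$ we have $\ad_x^2L\subseteq F_0$, $\ad_y^2L\subseteq F_0$, and $\ad_{z_i}^2L\subseteq F_1$. So in $L'$ the maps $\ad_x^2$ and $\ad_y^2$ kill every $N_k$, and $\ad_{z_i}^2=0$. Thus Lemma \ref{lem_gr} applies to $L'$, and Proposition \ref{prop_vanish} applies to the subalgebra generated by $x,y,z_1,z_2,z_3$.

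Let $w=[\xi_i,v]$ be the monomial of Proposition \ref{prop_long}. It is nonzero in $\mcS_n$, since killing $\xi_6,\ldots,\xi_n$ maps $\mcS_n$ onto $\mcS_5$. Substitute $y$ for $\xi_i$. Substitute $z_1,z_2,z_3$ for three of the letters $\xi_1,\ldots,\xi_4$ other than $\xi_i$, and $x$ for the remaining one of the five letters. Then $v$ takes a value of degree at least $9$, so $w$ takes the value $0$ by Proposition \ref{prop_vanish}. Lemma \ref{lem_gr}(ii) now gives $\dim L=\dim L'<\dim\mcS_n$, contradicting $f\in X$.
\end{proof}

The proof involves only five of the generators, which is why it covers all $n\geq5$ at no extra cost. It neither uses nor recovers the value of $\dim\mcS_5$, computed in \cite{Roo11} to be $538$ in characteristic $3$ and $537$ otherwise.

We have treated complete graphs only. The further result of \cite{Roo11}, that $X$ is an affine space for each of the other connected graphs on at most five vertices, is not reproved here. For the question of Draisma and in 't panhuis \cite[Section 5.2]{DP08} whether $X$ is always an affine space, Theorem \ref{thm_main} shows that the complete graphs on five or more vertices give no counterexample.

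\end{document}
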